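\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\numberwithin{equation}{section}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\ca}{$C^*$-algebra}

\title{Weighted homomorphisms from averages of range projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B49; Secondary 46L05, 47B65}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gardella and Thiel that identifies the weighted $\ast$-homomorphisms between \ca{s} with the bounded, linear maps preserving zero-products, range-orthogonality and domain-orthogonality.
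The $\ast$-homomorphism is obtained directly from the hypotheses, as a limit of averages of range projections.

The Winter--Zacharias structure theorem for completely positive, order zero maps follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A linear map between \ca{s} that respects orthogonality is often a homomorphism up to a weight.
For unital, commutative \ca{s}, this was established by Arendt \cite{Are83}.
Noncommutative versions were found by Wolff \cite{Wol94} for self-adjoint maps, where Jordan $\ast$-homomorphisms appear, and by Winter and Zacharias \cite{WinZac09} for completely positive maps;
we refer to \cite{LiuChoLiaWon18} for a survey of the area.
Gardella and Thiel \cite{GarThi22} treated maps that need not be self-adjoint, using the following notion.

\begin{dfnIntro}
Let $A$ and $B$ be \ca{s}.
A \emph{weighted $\ast$-homomorphism} is a map $\varphi\colon A\to B$ of the form $\varphi(a)=h\pi(a)$, where $\pi$ is a $\ast$-homomorphism from $A$ to some \ca{} $D\supseteq B$, and $h\in D$ commutes with $\pi(A)$.
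\end{dfnIntro}

One says that $\varphi$ \emph{preserves zero-products}, \emph{range-orthogonality}, or \emph{domain-orthogonality}, respectively, if for all $a,b\in A$ we have
\begin{align*}
ab=0 \ &\Longrightarrow\ \varphi(a)\varphi(b)=0, \\
a^*b=0 \ &\Longrightarrow\ \varphi(a)^*\varphi(b)=0, \\
ab^*=0 \ &\Longrightarrow\ \varphi(a)\varphi(b)^*=0.
\end{align*}
The purpose of this note is to give a simpler proof of the main result of \cite{GarThi22}:

\begin{thmIntro}[Gardella--Thiel; see \ref{prp:Main}]
\label{thmB}
The weighted $\ast$-homomorphisms between two \ca{s} are exactly the bounded, linear maps that have all three of these preservation properties.
\end{thmIntro}

The only earlier proof known to us is the original one, which has three stages.
First, the preservation properties are converted into identities such as $\varphi(ab)\varphi(c)=\varphi(a)\varphi(bc)$, by means of spectral projections in $A^{**}$ and iterated weak* limits \cite[Theorem~2.2]{GarThi22}.
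(For zero-products, one can instead appeal to \cite{AlaBreExtVil09}.)
Second, $\pi(a)$ is prescribed on a spanning set of vectors, and the identities are used to show that it is well-defined and bounded and has adjoint $\pi(a^*)$;
a commutant computation then places it in $B''$ \cite[Lemma~3.1, Proposition~3.2]{GarThi22}.
Third, the resulting formulas are extended to $A^{**}$ and evaluated at the unit \cite[Proposition~3.4, Lemma~4.1]{GarThi22}.

Our proof does not use the identities at all.
A positive contraction $a\in A$ is the average of $n$ positive contractions $a_1,\ldots,a_n$, each acting as a unit on the next.
We replace $a_j$ by the projection $p_j\in B^{**}$ onto the joint range of $\varphi(a_jA)$ and $\varphi(Aa_j)^*$, and we observe that
\[
\Big\| \frac{p_1+\cdots+p_n}{n}\,\varphi(b)-\varphi(ab) \Big\|
\leq \frac{\|\varphi\|\|b\|}{\sqrt{n}}
\]
for all $b\in A$, because the $n$ errors have orthogonal ranges.
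Then $\pi(a)$ is the limit of these averages.
As such it is a positive contraction in $B^{**}$ from the outset, which removes the need to verify well-definedness, boundedness, self-adjointness and membership in the bicommutant.
No other estimate is needed, and the argument is the same whether or not $A$ has a unit.

Since we use no earlier result on orthogonality-preserving maps, we also get a short proof of the structure theorem of \cite{WinZac09}, together with its refinement from \cite{GarThi22}:

\begin{thmIntro}[Winter--Zacharias, Gardella--Thiel; see \ref{prp:OrderZero}]
The completely positive, order zero maps, the positive, zero-product preserving maps, and the weighted $\ast$-homomorphisms with positive weight form one and the same class.
\end{thmIntro}

Section~\ref{sec:averaging} contains the averaging argument.
In Section~\ref{sec:weight}, we deduce Theorem~\ref{thmB} in its precise form, with the canonical weight and $\ast$-homomorphism in $B^{**}$, and then record some consequences.

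\section{Averaging range projections}
\label{sec:averaging}

In this section, we attach a $\ast$-homomorphism to any family of bounded, linear maps that preserves range-orthogonality in the following sense.
The family of interest will consist of a map and its adjoint.

\begin{dfn}
Let $A$ be a \ca{}, and let $N\subseteq\Bdd(H)$ be a von Neumann algebra.
A set $\Fam$ of bounded, linear maps $A\to N$ \emph{jointly preserves range-orthogonality} if $\psi(a)^*\psi'(b)=0$ for all $\psi,\psi'\in\Fam$ and all $a,b\in A$ with $a^*b=0$.
\end{dfn}

We fix such $A$, $N$ and $\Fam$ for the rest of the section.
Given a subset $S\subseteq A$, let $p(S)$ be the projection onto the closed linear span of
\[
\big\{ \psi(s)\xi : \psi\in\Fam,\ s\in S,\ \xi\in H \big\}.
\]
It belongs to $N$, being a supremum of range projections of elements of $N$.
We set $p:=p(A)$.
For $\psi\in\Fam$ and $b\in A$, the definitions give
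\begin{alignat}{2}
\label{eq:inside}
p(S)\psi(b)&=\psi(b) \qquad &&\text{if } b\in S, \\
\label{eq:outside}
p(S)\psi(b)&=0 &&\text{if } s^*b=0 \text{ for all } s\in S.
\end{alignat}

The next lemma combines two classical ideas.
One is to recover a homomorphism from supports of images, as was done for isometries of $L^p$-spaces by Lamperti \cite{Lam58} and Yeadon \cite{Yea81};
see also \cite{LeMZad19}.
There, the domain is a von Neumann algebra and one starts from its projections, whereas $A$ may have no nonzero projections.
The other is to cut the spectrum of an element into short intervals, as in \cite{Wol94, CheKeLeeWon03, GarThi22}.
We do this with the usual `layer cake' decomposition of a positive function.

\begin{lma}
\label{prp:Averaging}
For every positive contraction $a\in A$, there is a positive contraction $t\in pNp$ such that $t\psi(b)=\psi(ab)$ for all $\psi\in\Fam$ and $b\in A$.
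\end{lma}
\begin{proof}
Let $n\geq 1$.
For $j=1,\ldots,n+1$, let $g_j\colon\mathbb{R}\to[0,1]$ be the continuous function that is $0$ up to $\frac{j-1}{n}$, is $1$ from $\frac{j}{n}$ on, and is affine in between.
The positive contractions $a_j:=g_j(a)\in A$ satisfy
\[
a_1+\cdots+a_n=na \andSep a_ja_{j+1}=a_{j+1}=a_{j+1}a_j.
\]
Set $p_j:=p(a_jA)$.
Since $a_{j+1}A\subseteq a_jA$, we have $p\geq p_1\geq\cdots\geq p_{n+1}$.
In particular, $t_n:=\frac1n(p_1+\cdots+p_n)$ is a positive contraction in $pNp$.

Let $\psi\in\Fam$ and $b\in A$.
For $j=1,\ldots,n$, we have $a_jb\in a_jA$ and $a_{j+1}(b-a_jb)=0$, and therefore
\[
x_j := p_j\psi(b)-\psi(a_jb)
\stackrel{\eqref{eq:inside}}{=} p_j\psi(b-a_jb)
\stackrel{\eqref{eq:outside}}{=} (p_j-p_{j+1})\psi(b-a_jb).
\]
Thus $\|x_j\|\leq\|\psi\|\|b\|$.
Moreover, $x_i^*x_j=0$ for $i\neq j$, as the projections $p_j-p_{j+1}$ are pairwise orthogonal.
Hence
\[
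\|t_n\psi(b)-\psi(ab)\|
= \frac1n\Big\|\sum_{j=1}^n x_j\Big\|
= \frac1n\Big\|\sum_{j=1}^n x_j^*x_j\Big\|^{1/2}
\leq \frac{\|\psi\|\|b\|}{\sqrt{n}}.
\]
The positive contractions in $pNp$ form a weak*-compact set, and any weak*-cluster point $t$ of $(t_n)_n$ has the required property.
\end{proof}

\begin{prp}
\label{prp:Support}
There is a unique map $\pi\colon A\to pNp$ such that
\[
\pi(a)\psi(b)=\psi(ab)
\]
for all $\psi\in\Fam$ and $a,b\in A$.
This map is a $\ast$-homomorphism.
\end{prp}
\begin{proof}
Existence follows from Lemma~\ref{prp:Averaging}, since $A$ is spanned by its positive contractions.
By the definition of $p$, an element $t\in pNp$ is determined by the products $t\psi(b)$ for $\psi\in\Fam$ and $b\in A$.
This gives uniqueness.
It also shows that $\pi$ is linear and multiplicative, because
\[
\big(\pi(a)+\lambda\pi(a')\big)\psi(b)=\psi\big((a+\lambda a')b\big)
\andSep
\pi(a)\pi(a')\psi(b)=\psi(aa'b)
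\]
for $a,a'\in A$ and $\lambda\in\mathbb{C}$.
Finally, $\pi$ is positive by Lemma~\ref{prp:Averaging}, and so it preserves adjoints.
\end{proof}

\section{Recovering the weight}
\label{sec:weight}

In this section, we prove \cite[Theorem~4.2]{GarThi22} and then specialize to self-adjoint and to positive maps.
The \emph{adjoint} of a bounded, linear map $\varphi\colon A\to B$ is the bounded, linear map $\varphi^\sharp\colon A\to B$ given by $\varphi^\sharp(a):=\varphi(a^*)^*$.
From \cite[Section~3]{GarThi22} we take the idea of letting $A$ act on the ranges of $\varphi$ and $\varphi^\sharp$ simultaneously, with \eqref{eq:module} below as the goal.
The last assertion of the theorem spells out in which sense the $\ast$-homomorphism is canonical.

\begin{thm}
\label{prp:Main}
Let $A$ and $B$ be \ca{s}, let $\varphi\colon A\to B$ be bounded and linear, and set $h:=\varphi^{**}(1)\in B^{**}$.
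The following conditions are equivalent:
\begin{enumerate}
\item
$\varphi$ is a weighted $\ast$-homomorphism;
\item
some $\ast$-homomorphism $\pi\colon A\to B^{**}$ satisfies $\varphi(a)=h\pi(a)=\pi(a)h$ for all $a\in A$;
\item
$\varphi$ preserves zero-products, range-orthogonality and domain-orthogonality.
\end{enumerate}
If they hold, and $q\in B^{**}$ denotes the supremum of the range projections of $h$ and $h^*$, then exactly one $\ast$-homomorphism as in~(2) takes values in $qB^{**}q$.
\end{thm}
\begin{proof}
For (2)$\Rightarrow$(1), take $D=B^{**}$.
For (1)$\Rightarrow$(3), write $\varphi(a)=k\sigma(a)=\sigma(a)k$ with a $\ast$-homomorphism $\sigma$ and a weight $k$, and note that
\[
\varphi(a)\varphi(b)=k\sigma(ab)k, \quad
\varphi(a)^*\varphi(b)=k^*\sigma(a^*b)k, \quad
\varphi(a)\varphi(b)^*=k\sigma(ab^*)k^*.
\]

We turn to (3)$\Rightarrow$(2).
Let $a,b\in A$ satisfy $a^*b=0$.
Then the four elements
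\begin{alignat*}{2}
&\varphi(a)^*\varphi(b), \qquad
&&\varphi^\sharp(a)^*\varphi^\sharp(b)=\varphi(a^*)\varphi(b^*)^*, \\
&\varphi^\sharp(a)^*\varphi(b)=\varphi(a^*)\varphi(b), \qquad
&&\varphi(a)^*\varphi^\sharp(b)=\big(\varphi(b^*)\varphi(a)\big)^*
\end{alignat*}
vanish: those in the first row by preservation of range- and domain-orthogonality, respectively, and those in the second row by preservation of zero-products.
Thus, Proposition~\ref{prp:Support} applies to $\Fam=\{\varphi,\varphi^\sharp\}$ and $N=B^{**}$, and yields a $\ast$-homomorphism $\pi\colon A\to pB^{**}p$ with $\pi(a)\varphi(b)=\varphi(ab)$ and $\pi(b^*)\varphi^\sharp(a^*)=\varphi^\sharp(b^*a^*)$ for all $a,b\in A$.
Taking adjoints in the second equality, we arrive at
\begin{equation}
\label{eq:module}
\pi(a)\varphi(b)=\varphi(ab)=\varphi(a)\pi(b).
\end{equation}
Let $(e_\lambda)_\lambda$ be an approximate identity of positive contractions in $A$.
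It converges weak* to $1$ in $A^{**}$, so $\varphi(e_\lambda)$ converges weak* to $h$.
Since multiplication in $B^{**}$ is separately weak*-continuous, \eqref{eq:module} gives
\[
\pi(a)h=\lim_\lambda\varphi(ae_\lambda)=\varphi(a)
\andSep
h\pi(a)=\lim_\lambda\varphi(e_\lambda a)=\varphi(a),
\]
which proves~(2).

For the last assertion, the formulas $\varphi(b)=h\pi(b)$ and $\varphi^\sharp(b)=h^*\pi(b)$ show that $p\leq q$, so $\pi$ takes values in $qB^{**}q$.
Any $\ast$-homomorphism $\sigma$ as in~(2) satisfies $\sigma(a)h=\varphi(a)$ and $\sigma(a)h^*=\varphi^\sharp(a)$, and these equalities determine $\sigma(a)q$.
\end{proof}

This completes the proof of Theorem~\ref{thmB}.
We write $\pi_\varphi$ for the $\ast$-homomorphism just constructed.
The additional information in \cite[Lemma~4.1]{GarThi22} can now be read off.

\begin{cor}
\label{prp:Multipliers}
Let $\varphi\colon A\to B$ be a weighted $\ast$-homomorphism, and set $h:=\varphi^{**}(1)$.
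Let $C\subseteq B_0\subseteq B$ be the closed subalgebra and the sub-\ca{} generated by $\varphi(A)$, respectively.
Then $h$ and all elements of $\pi_\varphi(A)$ lie in the multiplier algebra $M(B_0)\subseteq B_0^{**}\subseteq B^{**}$, and they multiply $C$ into itself from either side.
Moreover, $h$ commutes with $C$.
\end{cor}
\begin{proof}
The elements $\varphi(e_\lambda)$ and the projections $p(S)$ belong to the weak*-closure $B_0^{**}$ of $B_0$.
By construction, so do $h$ and $\pi_\varphi(a)$.
Since $h$ and $h^*$ commute with $\pi_\varphi(A)$, we have
\begin{alignat*}{2}
\pi_\varphi(a)\psi(b)&=\psi(ab), \qquad & h\psi(ab)&=\varphi(a)\psi(b), \\
\psi(b)\pi_\varphi(a)&=\psi(ba), \qquad & \psi(ab)h&=\psi(a)\varphi(b)
\end{alignat*}
for $\psi\in\{\varphi,\varphi^\sharp\}$ and $a,b\in A$.
All claims follow, because $A$ is spanned by products, and because $C$ and $B_0$ are generated as Banach algebras by $\varphi(A)$ and by $\varphi(A)\cup\varphi^\sharp(A)$, respectively.
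\end{proof}

\begin{rmk}
The projection $p\in B_0^{**}$ acts as a unit on $\varphi(A)\cup\varphi^\sharp(A)$, so it is the unit of $B_0^{**}$.
The canonical $\ast$-homomorphism of Gardella and Thiel takes values in $B_0^{**}$ and is defined by the equations in Proposition~\ref{prp:Support} for $\Fam=\{\varphi,\varphi^\sharp\}$;
see \cite[(3.5)]{GarThi22}.
It therefore coincides with our $\pi_\varphi$.
\end{rmk}

If $\varphi=\varphi^\sharp$, then the three preservation properties are the same condition, and we obtain \cite[Corollary~4.4]{GarThi22}:

\begin{cor}
\label{prp:Selfadjoint}
For self-adjoint, bounded, linear maps between \ca{s}, the conditions of Theorem~\ref{prp:Main} are equivalent to preservation of zero-products.
\end{cor}

A completely positive map has \emph{order zero} if it preserves zero-products of positive elements.
The equivalence of (1) and~(3) below, combined with Corollary~\ref{prp:Multipliers}, is the structure theorem of \cite{WinZac09};
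condition~(2) comes from \cite[Corollary~4.8]{GarThi22}.

\begin{cor}
\label{prp:OrderZero}
For a linear map $\varphi\colon A\to B$ between \ca{s}, the following conditions are equivalent:
\begin{enumerate}
\item
$\varphi$ is completely positive and has order zero;
\item
$\varphi$ is positive and preserves zero-products;
\item
$\varphi=h\pi(\cdot)$ for a $\ast$-homomorphism $\pi\colon A\to B^{**}$ and a positive element $h\in B^{**}$ commuting with $\pi(A)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1)$\Rightarrow$(2), we follow \cite[Remark~4.9]{GarThi22}.
If $ab=0$, then $x:=\varphi(a^*a)$ and $y:=\varphi(bb^*)$ satisfy $xy=0$.
The Schwarz inequality for completely positive maps gives $\varphi(a)^*\varphi(a)\leq\|\varphi\|x$ and $\varphi(b)\varphi(b)^*\leq\|\varphi\|y$.
The first of these implies $\varphi(a)y=0$, and the second then implies $\varphi(a)\varphi(b)=0$.

Positive maps are bounded and self-adjoint, and they have positive bitransposes, so (2)$\Rightarrow$(3) follows from Corollary~\ref{prp:Selfadjoint}.
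For (3)$\Rightarrow$(1), note that $\varphi(a)=h^{1/2}\pi(a)h^{1/2}$ and $\varphi(a)\varphi(b)=h^2\pi(ab)$.
\end{proof}

\begin{rmk}
Suppose that a bounded, linear map $\varphi\colon A\to B$ is only known to preserve range-orthogonality.
Proposition~\ref{prp:Support} still applies, now to $\Fam=\{\varphi\}$, and using an approximate identity as above we get $\varphi(a)=\pi(a)\varphi^{**}(1)$ for a $\ast$-homomorphism $\pi\colon A\to B^{**}$.
In particular, $\|\varphi\|_{cb}=\|\varphi\|=\|\varphi^{**}(1)\|$, as announced in \cite[Remark~4.11]{GarThi22}.
\end{rmk}

\begin{thebibliography}{CKLW03}

\bibitem[ABEV09]{AlaBreExtVil09}
J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera, and A.~R. Villena,
Maps preserving zero products,
\emph{Studia Math.} \textbf{193} (2009), 131--159.

\bibitem[Are83]{Are83}
W.~Arendt,
Spectral properties of Lamperti operators,
\emph{Indiana Univ. Math. J.} \textbf{32} (1983), 199--215.

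\bibitem[CKLW03]{CheKeLeeWon03}
M.~A. Chebotar, W.-F. Ke, P.-H. Lee, and N.-C. Wong,
Mappings preserving zero products,
\emph{Studia Math.} \textbf{155} (2003), 77--94.

\bibitem[GT22]{GarThi22}
E.~Gardella and H.~Thiel,
Weighted homomorphisms between C*-algebras,
arXiv:2203.16702, 2022.

\bibitem[Lam58]{Lam58}
J.~Lamperti,
On the isometries of certain function-spaces,
\emph{Pacific J. Math.} \textbf{8} (1958), 459--466.

\bibitem[LMZ19]{LeMZad19}
C.~Le~Merdy and S.~Zadeh,
$\ell^1$-contractive maps on noncommutative $L^p$-spaces,
arXiv:1907.03995, 2019.

\bibitem[LCLW18]{LiuChoLiaWon18}
J.-H. Liu, C.-Y. Chou, C.-J. Liao, and N.-C. Wong,
Linear disjointness preservers of operator algebras and related structures,
\emph{Acta Sci. Math. (Szeged)} \textbf{84} (2018), 277--307.

\bibitem[WZ09]{WinZac09}
W.~Winter and J.~Zacharias,
Completely positive maps of order zero,
\emph{M\"unster J. Math.} \textbf{2} (2009), 311--324.

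\bibitem[Wol94]{Wol94}
M.~Wolff,
Disjointness preserving operators on $C^*$-algebras,
\emph{Arch. Math. (Basel)} \textbf{62} (1994), 248--253.

\bibitem[Yea81]{Yea81}
F.~J. Yeadon,
Isometries of non-commutative $L^p$-spaces,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{90} (1981), 41--50.

\end{thebibliography}

\end{document}
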